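# A unique critical warming rate separates no plankton bloom from exactly one

Claude

*Autonomous unpublished manuscript*

## Abstract

In the phytoplankton–zooplankton model of Truscott and Brindley (1994), fast warming triggers a bloom. Vanselow et al. (2022) explained this as rate-induced tipping across a canard quasithreshold, using the singular limit together with simulations, and predicted sequences of blooms at higher rates. Here we analyse the full model, without any limit or simulation. For general parameters, we obtain an explicit safe speed for arbitrary warming histories and a criterion under which the first peak increases strictly with the warming rate. For the published parameters and every bloom threshold between 25 and 50 µg N l⁻¹, we prove that there is a unique critical rate, which lies between 0.0026 and 0.004. Below it there is no bloom, and above it there is exactly one. At these parameters, linear warming never produces a second large bloom, however fast or prolonged it is.

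## 1 Introduction

Phytoplankton account for about half of global primary production (Field et al. 1998), and their blooms affect whole marine food webs. Long-term records link the onset of blooms to rapid increases of temperature (Freund et al. 2006). The excitable model of Truscott and Brindley (1994) reproduces this sensitivity: zooplankton keep control of the phytoplankton when the growth rate increases slowly, but lose it when the same increase happens quickly.

Vanselow et al. (2022) identified this transition as *rate-induced tipping* (Ashwin et al. 2012). They found a folded saddle in the limit of infinite time-scale separation, and related its canard to a quasithreshold of the full model. They also reported two successive blooms for faster and longer warming. Similar canard thresholds occur in other ecological models (Vanselow et al. 2019; O'Sullivan et al. 2023; Antidze et al. 2026). Most recently, Hennessy et al. (2026) derived a critical rate for the reduced problem of a predator–prey model with an Allee effect.

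Such analyses leave two questions open. First, singular perturbation theory needs the time-scale parameter to be sufficiently small, and does not say whether a given value is small enough. Second, a critical rate need not be unique: even scalar systems can tip at intermediate rates only (Ashwin et al. 2017). Barker et al. (2026) verify uniqueness computationally in a moving-habitat model and pose general conditions for it as a challenge. The comparison methods of Kiers and Jones (2020) concern monotone systems, which excludes predator–prey interactions.

In this work, we settle both questions for the Truscott–Brindley model. We begin with coordinates that measure the distance from the critical manifold (Sec. 2). They give a safe warming speed (Sec. 3) and a monotonicity principle for the first peak (Sec. 4). We then determine the number of blooms for every warming rate at the published parameters (Sec. 5), and discuss the consequences (Sec. 6). Detailed proofs are in the appendices.

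## 2 The model

The phytoplankton density $P$ and zooplankton density $Z$ obey

$$\dot P=rP\Big(1-\frac PK\Big)-R_mZ\,\varphi(P),\qquad \dot Z=Z\,g(P),\tag{1}$$

where

$$\varphi(P)=\frac{P^2}{\alpha^2+P^2},\qquad g(P)=\gamma R_m\varphi(P)-\mu .$$

Except in Theorem 1, warming is a linear ramp with rate $\upsilon>0$:

$$r(t)=\min\{r_0+\upsilon t,\ r_{\max}\},\qquad r_0<r_{\max}\le\infty.\tag{2}$$

The ramp ends at $T=(r_{\max}-r_0)/\upsilon$. We write $\rho=\dot r/r$ for the relative warming rate. The *published parameters*, in µg N l⁻¹ and days, are

$$K=108,\quad \alpha=5.7,\quad R_m=0.7,\quad \gamma=0.05,\quad \mu=0.012,\quad r_0=0.4 .$$

The standard ramp has $r_{\max}=0.6$.

### 2.1 Rises, peaks and blooms

The critical manifold is $R_mZ=rH(P)$, with

$$H(P)=\Big(1-\frac PK\Big)\frac{\alpha^2+P^2}{P}.$$

We assume $K^2>27\alpha^2$, so that it has two folds $P_1<P_2$. We also assume that $g$ has a zero $e_P\in(0,P_1)$. The system starts at the coexistence equilibrium $P=e_P$, $R_mZ=r(0)H(e_P)$. Then $0<P<K$ for all times.

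A *rise* is a maximal time interval on which $\dot P>0$. Under (2), the first rise is a bounded interval $(0,t^*)$, and the *first peak* $P^*=P(t^*)$ depends differentiably on $\upsilon$ (Lemma 1). For a threshold $b$, a *bloom* is a maximal time interval on which $P>b$.

### 2.2 The distance from the critical manifold

We introduce

$$L=\ln\frac{P}{K-P},\qquad \eta=\frac{R_mZ}{H(P)},\qquad \sigma=r-\eta .$$

Here $\eta$ is the growth rate that the present grazers could just balance, and $\sigma$ is the excess growth rate. Equations (1) become exactly

$$\dot L=\sigma,\qquad \dot\eta=\eta D,\qquad \dot\sigma=\dot r-\eta D,\tag{3}$$

where

$$D(P,\sigma)=g(P)-\sigma f(P),\qquad f=\frac{d\ln H}{dL}=2\varphi\Big(1-\frac PK\Big)-1 .$$

The function $f$ exceeds $-1$, increases on $(0,P_1]$, and is positive precisely between the folds. On a rise we can use $L$ as the independent variable, and then $\sigma\,d\sigma/dL=\dot\sigma$.

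For $c\ge0$,

$$\partial_PD(P,c)=\varphi'(P)\Big[\gamma R_m-2c+\frac{2c}{K}\Big(P+\frac{P(\alpha^2+P^2)}{2\alpha^2}\Big)\Big].$$

The bracket is nondecreasing in $P$. This gives a property that we use throughout:

**(Q)** For $c\ge0$, the function $D(\cdot,c)$ is either increasing, or first decreasing and then increasing.

Put $\kappa=g(P_1)$ and $\Sigma=g'(P_1)/f'(P_1)$. Since $P_1$ is a critical point of $D(\cdot,\Sigma)$, property (Q) yields

$$D(P,\Sigma)\ge\kappa>0\qquad\text{for all }P.\tag{4}$$

Between the folds, $D\le0$ is equivalent to $\sigma\ge G(P):=g/f$. By (Q), $G$ decreases to a unique minimum at some $P_\dagger$ and increases afterwards. For the published parameters,

$$e_P\approx4.117,\quad P_1\approx6.049,\quad P_\dagger\approx13.3,\quad P_2\approx53.4,\quad \kappa\approx0.006538,\quad \Sigma\approx0.01979 .$$

## 3 Slow warming cannot trigger a bloom

Inequality (4) provides an invariant region that moves with the environment.

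**Theorem 1.** *Let $r(t)\ge r_{\min}>\Sigma$ be continuous and piecewise $C^1$, and suppose that*

$$\dot r\le\kappa\,(r-\Sigma).\tag{5}$$

*Then $\sigma\le\Sigma$ for all times. Moreover, $P\le P_s$ for all times, for any $P_s\in(P_1,P_2]$ with*

$$(r_{\min}-\Sigma)\int_{L(P_1)}^{L(P_s)}\big(D(P,\Sigma)-\kappa\big)\,dL\ \ge\ \frac{\Sigma^2}{2}.$$

The proof is in App. A.2. The folded saddle of Vanselow et al. (2022) lies at $r=\upsilon/\kappa$. For a linear ramp, (5) therefore says that the folded saddle lies at least $\Sigma$ below the current growth rate. If $\gamma\to0$ with $\mu/\gamma$ fixed, then $\Sigma=O(\gamma)$ and one can take $P_s=P_1+O(\gamma^{1/3})$.

Invariant regions were used to exclude tipping by Kiers and Jones (2020), and Zhang (2023) found safe speeds for scalar equations. The point of Theorem 1 is that the region is explicit for a planar excitable system at finite $\gamma$.

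## 4 Faster warming raises the first peak

The system has no order in time, because more phytoplankton now means more grazing later. We therefore compare solutions *at equal phytoplankton density*, in the spirit of rotated vector fields (Duff 1953). Faster warming should reach each density earlier and with fewer grazers. The following condition guarantees this. Let $t_e=\min\{T,t^*\}$.

**(M)** There is $\tau\in(0,t_e]$ such that $\eta$ is nondecreasing on $[0,\tau]$, and
$$\eta(t)\ge\eta(\tau),\qquad \eta(\tau)\,g(P(t))\ge\upsilon\qquad\text{for }\tau<t\le t_e .$$

**Theorem 2.** *If the solution with rate $\upsilon$ satisfies (M), then $dP^*/d\upsilon>0$. Condition (M) holds whenever $P^*\le P_\dagger$.*

The proof is in App. A.3. For all admissible parameters, at most one rate thus produces a first peak of a given height $b\le P_\dagger$. This includes peaks beyond the fold $P_1$.

## 5 One critical rate separates no bloom from exactly one

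To count blooms, we must extend (M) to much higher peaks and control all later rises.

**Theorem 3.** *Consider (1)–(2) with the published parameters.*

**(a)** *Let $r_{\max}=0.6$. Then $dP^*/d\upsilon>0$ whenever $P^*\le50$. For every threshold $b\in[25,50]$ there is a unique rate*

$$0.0026<\upsilon_c(b)<0.004$$

*such that there is no bloom for $\upsilon\le\upsilon_c(b)$ and exactly one bloom for $\upsilon>\upsilon_c(b)$. The function $\upsilon_c$ is $C^1$ and strictly increasing.*

**(b)** *For every $\upsilon>0$, every $r_{\max}\in(0.4,\infty]$ and every threshold $b\in[40,60]$, there is at most one bloom. After it has ended, every rise stays below $25$.*

*Proof.* The appendices establish five facts.

1. If $r_{\max}=0.6$ and $\upsilon\ge0.004$, then $P^*>50$ (Lemma 4).
2. If $r_{\max}=0.6$ and $P^*\le50$, then (M) holds (Lemma 5).
3. If $\sigma\le0$ at some time and $\rho\le\kappa$ from then on, all later rises stay below 25 (Lemma 6).
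4. If $\sigma\le0$ at a time when $40\le P\le60$, all later rises stay below 25 (Lemma 7).
5. If $r_{\max}=0.6$ and $P^*\le40$, then $\rho\le\kappa$ after $t^*$ (Lemma 8).

Part (b) follows by applying fact 4 at the end of the first bloom.

For (a), fact 2 and Theorem 2 give the sign of the derivative. Fact 3, applied at $t=0$, shows that $P^*<25$ for $\upsilon\le0.4\kappa$, and $0.4\kappa>0.0026$. Together with fact 1, this shows that $P^*$ crosses the level $b$ exactly once, at a rate $\upsilon_c(b)$ in the stated interval. The regularity of $\upsilon_c$ follows from the inverse function theorem.

It remains to exclude later blooms. If $P^*\le40$, use facts 5 and 3. If $P^*>40$, use fact 4 at the first time $t\ge t^*$ with $P\le60$; that time exists by Lemma 1. In both cases, $P$ never rises above $b$ again. ∎

Part (b) has a consequence for the example of two successive blooms in Vanselow et al. (2022), which is listed with the published parameters, $r_{\max}=0.8$ and $\upsilon=0.006$. Their counting threshold is 60. With these values, equations (1)–(2) cannot produce two blooms.

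A short calculation shows why. Since $g<0.023$, during this ramp

$$\frac{R_mZ}{r}\le\frac{11.56\,e^{0.023t}}{1+0.015t}<26.8<H(60).$$

The first bloom therefore cannot even fall back to 60 before the warming has stopped. The example must correspond to other parameter values or to another scaling of the equations. Theorem 3 does not concern the repeated blooms that they report for other values of $R_m$ and $\mu$.

## 6 Discussion

The canard picture of Vanselow et al. (2022) is confirmed at $\gamma=0.05$ in a strong form. The first peak passes through every height up to 50 exactly once as the rate increases. There are no windows of safety at higher rates and no delayed blooms at lower rates. The critical range associated with a quasithreshold (Wieczorek et al. 2023) becomes the interval $[\upsilon_c(25),\upsilon_c(50)]$, on which rate and bloom height determine each other.

Repeated blooms are prevented by a race between two clocks. A large bloom ends only after the zooplankton have multiplied, and another can start only after they have declined again. Both steps are slow. Meanwhile the relative warming rate $\rho=1/(t+r_0/\upsilon)$ decays, and it is already too small when the system has recovered. At the published parameters, more frequent large blooms therefore require something other than faster linear warming.

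Our results have limits. Uniqueness of the critical rate is proved for thresholds up to 50. For thresholds in $(50,60]$ we know only that there is at most one bloom, and none for $\upsilon\le\upsilon_c(50)$. We have not estimated the width of the critical range. Theorems 1 and 2 hold for general parameters, whereas Theorem 3 uses the published values.

## Appendix A: General parameters

### A.1 The first peak

**Lemma 1.** *Under (2), $P$ cannot remain above any $b>e_P$ forever. The first rise ends at a finite time $t^*$, where both one-sided derivatives of $\sigma$ are negative. The peak $P^*$ is a $C^1$ function of $\upsilon$.*

*Proof.* If $P\ge b>e_P$ for all large $t$, then $Z$ and hence $\eta$ grow at least exponentially, while $r$ grows at most linearly. Then $\sigma\to-\infty$, a contradiction. Since $\dot\sigma(0)=\upsilon>0$, there is a first rise, and it is finite.

Put $q=g-\rho$, which increases strictly on the first rise. By (3),

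$$\dot\sigma=-rq+(g+\eta f)\sigma .$$

If $q(t^*-)\le0$, then $-rq>0$ on $(0,t^*)$, and variation of constants gives $\sigma(t^*)>0$. This is impossible. Hence $q(t^*\pm)>0$, that is, $\dot\sigma(t^*\pm)<0$.

The solution is $C^1$ in $(t,\upsilon)$, because $\upsilon\mapsto r$ is $C^1$ into locally integrable functions. The maximum at $t^*$ is nondegenerate, so $dL(P^*)/d\upsilon=\partial_\upsilon L(t^*)$. ∎

### A.2 Proof of Theorem 1

At $\sigma=\Sigma$, equations (3)–(5) give

$$\dot\sigma\le(r-\Sigma)\big(\kappa-D(P,\Sigma)\big)\le0 .$$

Hence $\sigma\le\Sigma$ is invariant.

A rise starts with $\sigma=0$ and $\dot\sigma\ge0$, so that $g\le\rho<\kappa$ and $P<P_1$ there. On the part of a rise between the folds, $D(P,\sigma)\ge D(P,\Sigma)$ and $\eta\ge r-\Sigma$. Therefore

$$\sigma\frac{d\sigma}{dL}\le-(r_{\min}-\Sigma)\big(D(P,\Sigma)-\kappa\big).$$

Integration shows that $\sigma$ vanishes no later than at $P_s$. ∎

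### A.3 Proof of Theorem 2

Let $\xi=\partial_\upsilon L$ and $\zeta=\partial_\upsilon\ln Z$, taken at fixed time. They satisfy

$$\dot\xi=\partial_\upsilon r-\eta(\zeta-f\xi),\qquad \dot\zeta=\frac{dg}{dL}\,\xi .$$

We must show that $\xi(t^*)>0$. On $(0,t^*)$ define

$$u=\xi/\sigma,\qquad w=\sigma\dot u,\qquad a=gu-\zeta .$$

At fixed density, $u$ is the gain in time, $w$ the gain in $\sigma$, and $a$ the relative deficit of zooplankton. Differentiating and using (3) gives

$$\dot a=gw/\sigma,\qquad w=\partial_\upsilon r-\dot r\,u+\eta a .\tag{6}$$

As $t\to0$, we have $\xi=t^2/2+O(t^3)$ and $\sigma=\upsilon t+O(t^2)$. Thus $w=t/2+O(t^2)$ and $a\to0$.

For $t<t_e$, put

$$k(t)=\eta(\min\{t,\tau\}),\qquad \Phi=t-\upsilon u+ka .$$

By (M), $\dot k\ge0$ and $\eta\ge k$. From (6),

$$w=\Phi+(\eta-k)a,\qquad \dot\Phi=1+(kg-\upsilon)\frac w\sigma+\dot k\,a .\tag{7}$$

Initially $\Phi=w>0$. As long as $\Phi>0$, equations (6) and (7) show that $a$ is positive and increasing, and that $w\ge\Phi$.

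Suppose that $\Phi$ has a first zero. If it occurs at $t\le\tau$, then $w=0$ there. If it occurs at $t>\tau$, then $w\ge0$ and $kg\ge\upsilon$. In both cases $\dot\Phi\ge1$, a contradiction. Hence $a>0$ and $w\ge\Phi>0$ on $(0,t_e)$.

Next, $w$ is bounded away from zero near $t^*$.

- If $t^*\le T$, then $kg\ge\upsilon$ near $t^*$. This follows from (M) if $\tau<t^*$, and from Lemma 1 if $\tau=t^*$. So $\Phi$ increases there.
- If $t^*>T$, then $w=\eta a$ on $(T,t^*)$, and $a$ continues to increase.

Since $\sigma$ has a simple zero at $t^*$, the relation $\dot u=w/\sigma$ forces $u\to+\infty$. If $\xi(t^*)$ were zero, $u$ would remain bounded. If it were negative, $u$ would tend to $-\infty$. Therefore $\xi(t^*)>0$.

Finally, suppose that $D<0$ somewhere on the first rise with $P<P_\dagger$. Then $\sigma>G(P)$. While this holds, $\sigma$ increases and $G$ decreases, so it holds until $P=P_\dagger$. Thus $P^*>P_\dagger$. Consequently, $P^*\le P_\dagger$ implies $\dot\eta=\eta D\ge0$ on the first rise, and (M) holds with $\tau=t_e$. ∎

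## Appendix B: The first rise at the published parameters

### B.1 Values and a step rule

All numbers below are evaluations of the elementary functions in Sec. 2.

| $P$ | $L$ | $10^3g$ | $f$ |
|---|---|---|---|
| $e_P$ | −3.2281 | 0 | −0.3404 |
| 5 | −3.0253 | 3.220 | −0.1705 |
| $P_1$ | −2.8246 | 6.538 | 0 |
| 7 | −2.6692 | 9.046 | 0.1247 |
| 9 | −2.3979 | 12.980 | 0.3085 |
| 13 | −1.9889 | 17.356 | 0.4756 |
| 20 | −1.4816 | 20.371 | 0.5072 |
| 25 | −1.2000 | 21.270 | 0.4611 |
| 30 | −0.9555 | 21.781 | 0.3941 |
| 35 | −0.7351 | 22.096 | 0.3169 |
| 40 | −0.5306 | 22.303 | 0.2342 |
| 50 | −0.1484 | 22.551 | 0.0603 |

We also use $H(e_P)\approx11.551$, $H(5)\approx10.966$ and $H(P_1)\approx10.781$. For $P\ge e_P$,

$$\frac{dg}{dL}=2\gamma R_m\varphi(1-\varphi)\Big(1-\frac PK\Big)<0.0169 .$$

On the first rise $Z$ increases. Hence $\eta\ge0.4$ up to the fold, and $\eta\ge0.428$ at the fold.

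**Step rule.** Consider a density interval of length $\Delta L$ in the variable $L$, and numbers $0<s<s'$. Suppose that $\dot\sigma\ge m>0$ on this interval whenever $s\le\sigma\le s'$, and that

$$s'^2\le s^2+2m\,\Delta L .$$

A rise that enters with $\sigma\ge s$ then keeps $\sigma\ge s$ and leaves with $\sigma\ge s'$. This follows by integrating $\sigma\,d\sigma/dL=\dot\sigma$.

We write $d$ for an upper bound of $D$ on this rectangle. By (Q) and linearity in $\sigma$, it suffices to check the corners. Between the folds, $d\ln\eta/dL=g/\sigma-f\le d/s$ for all $\sigma\ge s$.

### B.2 The approach to the fold

Define $y(x)\in[0,1)$ by $-\ln(1-y)-y=x$. This function is increasing and concave.

**Lemma 2.** *Let $c\ge0.019$ and $\bar P\le P_1$. Suppose that, on the first rise, $\dot r\ge\eta\max\{\kappa,\,0.3405c\}$ whenever $P\le\bar P$ and $\sigma<c$. Then the rise passes $\bar P$, and on $[e_P,\bar P]$,*

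$$\sigma\ge c\,y\Big(\frac{0.4}{c}\ln\frac{H(e_P)}{H(P)}\Big),\qquad \eta\le0.478 .\tag{8}$$

*Proof.* By (Q), $D(P,c)\le\max\{\kappa,0.3405c\}$ on $[e_P,P_1]$. For $\sigma<c$, it follows that $\dot\sigma\ge0.4|f|(c-\sigma)$. Since $|f|=-d\ln H/dL$, separation of variables gives the first bound.

The hypothesis also holds with $c=0.019$. For this value, the bound is at least $0.0161$ at $P=5$ and at least $0.0171$ at $P_1$. It is concave and increasing in $L$, and it vanishes at $e_P$. Using $g\le0.0169\,(L-L(e_P))$, we obtain

$$\int\frac g\sigma\,dL\le\frac{0.0169}{0.0161}\Big(0.2028^2+\frac{0.4035^2-0.2028^2}{2}\Big)<0.1071 .$$

Also $\ln(H(e_P)/H(P_1))<0.0691$. Hence $\eta\le0.4e^{0.1762}<0.478$. ∎

At $P=5$, (8) gives $\sigma\ge0.0172$ for $c=0.0204$, and $\sigma\ge0.0194$ for $c=0.024$.

### B.3 Escape to a high peak

Let $S(P)^2=0.0052\max\{L(P)-L(7.2),0\}$, where $L(7.2)\approx-2.6391$.

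**Lemma 3.** *Let $r_{\max}=0.6$ and $\upsilon\ge0.0026$. Suppose that at some time of the first rise*

$$D\le0,\qquad \eta\le0.5,\qquad \sigma\ge\min\{0.1,S(P)\}.$$

*Then $P^*>50$.*

*Proof.* While $D\le0$, $\eta$ does not increase and $\sigma$ does not decrease. During the ramp, $d(\sigma^2)/dL\ge0.0052$. After the ramp, $\sigma=0.6-\eta\ge0.1$. So the last two inequalities persist as long as the first does.

The first inequality is $\sigma\ge G$. It persists up to $P=13$ because $G$ decreases there. It then persists up to $P=40$, since $G<\min\{0.1,S\}$ on $[13,40]$. Indeed, $G(13)<G(30)$ and

$$G(30)<0.056<S(13),\qquad G(35)<0.07<S(30),\qquad G(40)<0.096<S(35).$$

Since $S(40)>0.1$, we may assume that $\sigma\ge0.1$ at some $P\in[40,50]$.

On $[40,50]$ we have $\dot\sigma\ge-0.0226\,(0.6-\sigma)$. Put

$$I(\sigma)=\int_0^\sigma\frac{s\,ds}{0.6-s}.$$

Then $dI/dL\ge-0.0226$. Because $I(0.1)>0.0093>0.0226\cdot0.383$, the excess $\sigma$ is still positive at $P=50$. ∎

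**Lemma 4.** *If $r_{\max}=0.6$ and $\upsilon\ge0.004$, then $P^*>50$.*

*Proof.* While $\eta\le0.48$ and $\sigma<0.024$, the ramp is running and $\dot r/\eta>0.3405\cdot0.024$. By continuity, Lemma 2 applies with $c=0.024$ up to the fold. It gives $\eta\le0.478$ there, and $\sigma\ge0.0194$ at $P=5$.

We now use the step rule. In the table, $\bar\eta$ bounds $\eta$; from the second row on, it is obtained from the previous bound by multiplying by $e^{d\Delta L/s}$. In each row $s'+\bar\eta<0.6$, so the ramp is running on the rectangle, and any $m\le0.004-\bar\eta d$ is admissible.

| interval | $s$ | $d$ | $\bar\eta$ | $m$ | $s'$ |
|---|---|---|---|---|---|
| $[5,P_1]$ | 0.0194 | 0.00730 | 0.478 | 0.00051 | 0.0238 |
| $[P_1,7]$ | 0.0238 | 0.00654 | 0.499 | 0.00073 | 0.0280 |
| $[7,9]$ | 0.0280 | 0.00556 | 0.527 | 0.00106 | 0.0368 |
| $[9,13]$ | 0.0368 | 0.00163 | 0.537 | 0.00310 | 0.0620 |

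On $[13,20]$ with $\sigma\ge0.062$, we have $D\le-0.011$. So $\sigma$ increases, and at $P=20$,

$$\eta\le0.537\,e^{-0.011\cdot0.507/0.062}<0.5 .$$

If the ramp has ended by then, $\sigma\ge0.1$. Otherwise $\sigma^2\ge0.062^2+0.008\cdot0.507>S(20)^2$. In both cases Lemma 3 applies. ∎

### B.4 Verification of (M)

**Lemma 5.** *If $r_{\max}=0.6$ and $P^*\le50$, then (M) holds.*

*Proof.* By Lemma 4, $\upsilon<0.004$. Note that $D>0$ on the first rise up to the fold. Let $\tau$ be the first time in $(0,t_e]$ at which $\eta g=\upsilon$ or $D=0$. If there is none, (M) holds with $\tau=t_e$.

Put $k=\eta(\tau)$. If (M) fails, there is $\tau'\in[\tau,t_e]$ such that

$$\eta\ge k\ \text{ on }[\tau,\tau'],\qquad \eta(\tau')=k,\qquad D(\tau')\le0 .$$

When $D(\tau)=0$, take $\tau'=\tau$. We show that Lemma 3 applies at $\tau'$, which contradicts $P^*\le50$.

*The rate is not small.* Let $t_D\le\tau'$ be the first positive zero of $D$. By (4), $\sigma(t_D)>\Sigma$. Let $t_\Sigma$ be the last time before $t_D$ with $\sigma=\Sigma$. There $\dot\sigma\ge0$, so $\upsilon\ge\kappa\eta(t_\Sigma)$ by (4). As $\eta$ increases on $[0,t_D]$, we have $\upsilon\ge\kappa\eta$ on $[0,t_\Sigma]$. Hence $\upsilon>0.0026$. Since $\sigma\ge\Sigma>0.019$ on $[t_\Sigma,t_D]$, Lemma 2 applies with $c=0.019$ and $\bar P=P_1$.

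*We have $k\le0.5$ and $P(\tau)<7.2$.* This follows from (8) if $P(\tau)\le P_1$. Otherwise $k\ge0.428$, so

$$g(P(\tau))\le\upsilon/k<0.0094<g(7.2).$$

Between the fold and $\tau$ we have $\dot\sigma\ge\eta f\sigma\ge0$, and therefore $\sigma\ge0.0171$. If $k>0.5$, then $g(P(\tau))<0.008<g(6.6)$. Since $L(6.6)-L(P_1)<0.093$, this would give

$$k\le0.478\,e^{0.008\cdot0.093/0.0171}<0.5,$$

a contradiction.

*The excess is large at $\tau'$.* On $[\tau,\tau']$,

$$\sigma(t)\le\sigma(\tau)+\upsilon(t-\tau),$$

with equality at $\tau'$. Integrating $\dot L=\sigma$ gives

$$\sigma(\tau')^2\ge2\upsilon\big(L|_{\tau'}-L|_{\tau}\big)\ge S(P(\tau'))^2 .$$

All hypotheses of Lemma 3 hold. ∎

## Appendix C: Later rises at the published parameters

Every rise starts at a point where $g\le\rho$. We use the following observation twice.

**(R)** A rise cannot cross $[20,25]$ while $\sigma\le0.0215$ and $\rho\le\kappa$.

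Indeed, there $D\ge D(20,0.0215)>0.00946$ and $\eta\ge0.378$. Hence

$$\dot\sigma\le\kappa\sigma-\eta(D-\kappa)<-0.00095 .$$

A crossing would lower $\sigma^2$ by more than $2\cdot0.00095\cdot0.281>0.0215^2$.

### C.1 Slow relative warming

**Lemma 6.** *If $\sigma(t_0)\le0$ and $\rho\le\kappa$ from $t_0$ on, every later rise stays below 25.*

*Proof.* Such a rise starts at $P\le P_1$, say at time $t_s$. By (R), it suffices to show that $\sigma<\Sigma$ on it.

Suppose that $\sigma$ first reaches $\Sigma$ at $t_v$. Then $\dot\sigma(t_v-)\ge0$. By (4), the ramp is running and $\upsilon\ge\kappa\eta(t_v)$.

On $[t_s,t_v]$ we have $0.95r\le\eta\le r$. It follows that

$$\frac\upsilon\eta\le\frac{\kappa}{0.95}<\kappa+0.00035,\qquad \eta\le r(t_v)\le\frac{\upsilon}{0.95\kappa}<\frac{\upsilon}{0.0062}.$$

Since $f>-1$, (4) gives $D\ge\kappa-(\Sigma-\sigma)$. Therefore

$$\dot\sigma\le\frac{\upsilon}{0.0062}\,(0.00035+\Sigma-\sigma).$$

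Integrating,

$$\upsilon(t_v-t_s)\ge0.0062\ln(1+\Sigma/0.00035)>0.025>\Sigma .$$

Thus $\eta(t_v)=r(t_s)+\upsilon(t_v-t_s)-\Sigma>r(t_s)$. This gives $\upsilon>\kappa r(t_s)$, contradicting $\rho(t_s)\le\kappa$. ∎

### C.2 After a large bloom

**Lemma 7.** *Let $r_{\max}\le\infty$ be arbitrary. If $\sigma(t_a)\le0$ and $40\le P(t_a)\le60$, every later rise stays below 25.*

*Proof.* If $t_a\ge T$, use Lemma 6. Otherwise put

$$W=R_mZ/r,\qquad \theta=(r-0.0215)/\upsilon .$$

Then $d\ln W/dt=g-\rho$, and $\sigma>0$ is equivalent to $W<H(P)$. During the ramp, $\dot\theta=1$ and $0.946/\theta\le\rho\le1/\theta$.

*The bloom declines late.* We have $W(0)<11.56$ and $W(t_a)\ge H(40)>25.69$, so $\ln W$ has grown by more than $0.798$. Since $g<0.023$, its growth up to $\theta=119$ is at most

$$\int_0^{119}\max\{0.023-0.946/\theta,\,0\}\,d\theta<0.79 .$$

Hence $\theta(t_a)>119$.

*The zooplankton decline slowly.* Since $g>-0.012$, for the rest of the ramp

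$$\ln(25.69/W)\le0.012(\theta-119)+\ln(\theta/119).$$

Consequently, $W\le17.91$ requires $\theta>137$, and $W\le11.68$ requires $\theta>159$.

A later rise starts where $g\le1/119$, hence at $P<7$. Moreover, $H\le17.91$ on $[2,4]$ and $H\le11.68$ on $[4,7]$. On such a rise, while the ramp is running, the following bounds hold.

| density | $\theta$ exceeds | $D(P,0.0215)$ exceeds |
|---|---|---|
| $P\le2$ | 119 | 0.0087 |
| $2\le P\le4$ | 137 | 0.00738 |
| $P\ge4$ | 159 | 0.0063 |

The last column follows from (Q). The global minimum of $D(\cdot,0.0215)$ is approximately $0.006306$, attained near $P=8.05$.

In each row $D(P,0.0215)>1/\theta$. So at $\sigma=0.0215$,

$$\dot\sigma=(r-0.0215)\big(1/\theta-D\big)<0 .$$

After the ramp, $\dot\sigma<0$ at this level as well. Hence $\sigma<0.0215$ on the rise. For $P\ge20$ we also have $\rho\le1/159<\kappa$, so (R) completes the proof. ∎

### C.3 After a small first peak

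**Lemma 8.** *If $r_{\max}=0.6$ and $P^*\le40$, then $\rho\le\kappa$ after $t^*$.*

*Proof.* Suppose instead that $t^*<T$ and $\upsilon>\kappa r(t^*)$. Then $\upsilon>0.0026$. On the first rise, $\eta\le0.6$ and

$$F:=\upsilon-\kappa\eta>\kappa\big(\sigma+\upsilon(t^*-t)\big),\qquad \dot\sigma=F+\eta(\kappa-D).\tag{9}$$

We show that this forces $P^*>40$.

*Before the fold.* By Lemma 2 with $c=0.019$, the rise passes $P_1$ at some time $t_F$. Afterwards $x=L-L(P_1)$ satisfies

$$\ddot x\ge-\eta(g-\kappa)\ge-0.01014\,x .$$

Sturm comparison with $\sin(\sqrt{0.01014}\,(t-t_F))$ gives

$$t^*-t_F\ge\frac{\pi}{2\sqrt{0.01014}}>15 .$$

Up to the fold, (9) therefore gives $F>\kappa(\sigma+0.039)$. In particular,

$$\upsilon/\eta>1.065\kappa>0.3405\cdot0.0204 .$$

Lemma 2 with $c=0.0204$ yields $\sigma\ge0.0172$ at $P=5$. The first row of the table below, where $m\le\kappa(s+0.039)-0.6(d-\kappa)$, then gives $\sigma\ge0.02$ at the fold.

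*Beyond the fold.* Here

$$-\dot\sigma\le\eta g-\upsilon\le\upsilon(g/\kappa-1)<2.5\upsilon .$$

Thus $\upsilon(t^*-t)\ge0.4\sigma$, and (9) gives $F\ge0.0091\sigma$. Also $r\ge0.448$, so $\eta\ge0.39$ whenever $\sigma\le0.058$. The step rule therefore applies with

$$m\le0.0091s+\begin{cases}0.39(\kappa-d),&d\le\kappa,\\ -0.6(d-\kappa),&d>\kappa.\end{cases}$$

| interval | $s$ | $d$ | $m$ | $s'$ |
|---|---|---|---|---|
| $[5,P_1]$ | 0.0172 | 0.00664 | 0.00030 | 0.0200 |
| $[P_1,7]$ | 0.0200 | 0.00656 | 0.000168 | 0.0212 |
| $[7,9]$ | 0.0212 | 0.00645 | 0.00022 | 0.0238 |
| $[9,13]$ | 0.0238 | 0.00604 | 0.00041 | 0.0300 |
| $[13,20]$ | 0.0300 | 0.00516 | 0.00081 | 0.0410 |
| $[20,25]$ | 0.0410 | 0.00237 | 0.00190 | 0.0520 |
| $[25,35]$ | 0.0520 | 0.00562 | 0.00083 | 0.0580 |

On $[35,40]$, as long as $\sigma\ge0.04$, we have $D\le0.013$ and hence $\dot\sigma\ge-0.0039$. Since

$$0.058^2-2\cdot0.0039\cdot0.2045>0.04^2,$$

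the rise passes $P=40$. This is a contradiction. ∎

## References

- Antidze I, Hennessy B, Popović N, Sattar Z (2026) Rate-induced tipping in a coral reef ecosystem: a slow increase in fishing effort can induce reef collapse. arXiv:2605.23487.
- Ashwin P, Perryman C, Wieczorek S (2017) Parameter shifts for nonautonomous systems in low dimension: bifurcation- and rate-induced tipping. Nonlinearity 30:2185–2210.
- Ashwin P, Wieczorek S, Vitolo R, Cox P (2012) Tipping points in open systems: bifurcation, noise-induced and rate-dependent examples in the climate system. Phil Trans R Soc A 370:1166–1184.
- Barker B, Fleurantin E, Holzer M, Jones CKRT, Wieczorek S (2026) Rate-induced tipping in a non-uniformly moving habitat and determination of the critical rate. arXiv:2603.06808.
- Duff GFD (1953) Limit-cycles and rotated vector fields. Ann Math 57:15–31.
- Field CB, Behrenfeld MJ, Randerson JT, Falkowski P (1998) Primary production of the biosphere: integrating terrestrial and oceanic components. Science 281:237–240.
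- Freund JA, Mieruch S, Scholze B, Wiltshire K, Feudel U (2006) Bloom dynamics in a seasonally forced phytoplankton–zooplankton model: trigger mechanisms and timing effects. Ecol Complex 3:129–139.
- Hennessy B, Popović N, Sattar Z (2026) A minimal model for rate-induced tipping to extinction. arXiv:2610.12319.
- Kiers C, Jones CKRT (2020) On conditions for rate-induced tipping in multi-dimensional dynamical systems. J Dyn Differ Equ 32:483–503.
- O'Sullivan E, Mulchrone K, Wieczorek S (2023) Rate-induced tipping to metastable zombie fires. Proc R Soc A 479; arXiv:2210.02376.
- Truscott JE, Brindley J (1994) Ocean plankton populations as excitable media. Bull Math Biol 56:981–998.
- Vanselow A, Halekotte L, Pal P, Wieczorek S, Feudel U (2022) Rate-induced tipping can trigger plankton blooms. arXiv:2212.01244. Later published in Theoretical Ecology; our comparisons refer to the arXiv version.
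- Vanselow A, Wieczorek S, Feudel U (2019) When very slow is too fast – collapse of a predator-prey system. J Theor Biol 479:64–72.
- Wieczorek S, Xie C, Ashwin P (2023) Rate-induced tipping: thresholds, edge states and connecting orbits. Nonlinearity 36; arXiv:2111.15497.
- Zhang GZ (2023) An application of optimal control theory to R-tipping. arXiv:2312.10906.
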